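\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\prim}{{\rm prim}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the abstract Lefschetz and Hodge-Riemann theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinh and Nguy{\^e}n on Hodge-Riemann
forms on compact K{\"a}hler manifolds. The self-pairing of a primitive class
is shown to be the squared norm of its $\dbar$-harmonic representative for a
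suitable metric.
\end{abstract}

\noindent
{\bf Classification AMS 2020}: 32Q15, 14C30, 58A14.

\section{Introduction} \label{section_intro}

Consider a compact K{\"a}hler manifold $(X,\omega)$ of dimension $n$. We write
$H^{r,s}(X,\C)$ for the space of de Rham classes $\{\alpha\}$ of smooth closed
$(r,s)$-forms $\alpha$, and $\smile$ for the cup-product. Spaces of forms or of
classes are zero when an index is negative or larger than $n$.
Fix integers $p,q\geq 0$ with $k:=n-p-q\geq 0$. A smooth closed real
$(k,k)$-form $\Omega$ determines a Hermitian form on the smooth $(p,q)$-forms,
closed or not, namely
$$Q(\alpha,\beta):=\epsilon\int_X\alpha\wedge\overline\beta\wedge\Omega,
\qquad \epsilon:=i^{q-p}(-1)^{\frac{(p+q)(p+q+1)}{2}}.$$
It induces a Hermitian form on $H^{p,q}(X,\C)$, still denoted by $Q$. The
corresponding primitive classes are the elements of
$$H^{p,q}(X,\C)_\prim:=\big\{\{\alpha\}\in H^{p,q}(X,\C):\
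\{\alpha\}\smile\{\Omega\}\smile\{\omega\}=0\big\}.$$

For $\Omega=\omega^k$, the following three statements are classical, see e.g.
Huybrechts \cite{Huybrechts} and Wells \cite{Wells}.
\begin{itemize}
\item {\it Hodge-Riemann theorem}: $Q$ is positive-definite on
$H^{p,q}(X,\C)_\prim$.
\item {\it Hard Lefschetz theorem}: the cup-product with $\{\Omega\}$ maps
$H^{p,q}(X,\C)$ bijectively onto $H^{n-q,n-p}(X,\C)$.
\item {\it Lefschetz decomposition theorem}: there is a $Q$-orthogonal splitting
$$H^{p,q}(X,\C)=\big(\{\omega\}\smile H^{p-1,q-1}(X,\C)\big)\oplus
H^{p,q}(X,\C)_\prim.$$
\end{itemize}

They can fail for other forms $\Omega$, including strictly positive ones, see
Berndtsson-Sibony \cite[\S 9]{BerndtssonSibony}. Dinh and Nguy{\^e}n found a
sufficient condition which is checked at each point of $X$ separately. It
involves the Hodge-Riemann cone, recalled in Definition \ref{def_hr} below.
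The purpose of this note is to give a simpler proof of their result
\cite[Th. 1.1]{DinhNguyen2}.

\begin{theorem}[Dinh-Nguy{\^e}n] \label{th_main}
Let $X,\omega,p,q,k$ be as above and let $\Omega$ be a smooth closed
$(k,k)$-form on $X$. Suppose that for each $x\in X$, the value of $\Omega$ at
$x$ lies in the Hodge-Riemann cone for the bidegree $(p,q)$. Then the
Hodge-Riemann, hard Lefschetz and Lefschetz decomposition theorems hold for
$\{\Omega\}$ in this bidegree.
\end{theorem}

The idea is as follows. For a large constant $c$, the expression
$$\|\alpha\|^2:=Q(\alpha,\alpha)+c\,\|\alpha\wedge\Omega\wedge\omega\|_{L^2}^2$$
comes from a Hermitian metric on the bundle of $(p,q)$-forms. Let $f$ be a
closed form with primitive class and let $h$ be its $\dbar$-harmonic
representative for this metric. A few integrations by parts give
$$Q(f,f)=\|h\|^2,$$
and the three statements follow from this identity.

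Together with the linear theorem of Timorin \cite{Timorin},
Theorem \ref{th_main} contains the mixed case.

\begin{corollary} \label{cor_mixed}
The three theorems hold in the bidegree $(p,q)$ when $\Omega$ is a product of
$k$ K{\"a}hler forms on $X$.
\end{corollary}

This corollary is due to Dinh-Nguy{\^e}n \cite{DinhNguyen1}, after special cases
by Gromov \cite{Gromov} and others. Different approaches to products of
K{\"a}hler forms are found in Cattani \cite{Cattani}, Wang \cite{Wang} and Lin
\cite{Lin}. For $p=q=1$, the passage from points to cohomology reduces to a
scalar elliptic equation, see e.g. Ross-Toma \cite{RossToma}. For general
$\Omega$ and $(p,q)$, the proofs that we know follow
\cite{DinhNguyen1,DinhNguyen2}; recent adaptations are
Liu-Sheng-Yau \cite[Prop. 3.4]{LiuShengYau} and Li \cite[Th. 7.1]{Li}.
That method rests on solving the equation
\begin{equation} \label{eq_ddc}
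\ddc v\wedge\Omega\wedge\omega=f\wedge\Omega\wedge\omega.
\end{equation}
In \cite{DinhNguyen2}, an a priori estimate and the Hahn-Banach theorem give an
$L^2$ solution. A regularity argument for the current $f-\ddc v$ then gives a
smooth one. The Lefschetz decomposition is obtained from the classical hard
Lefschetz theorem on $X$ and a second application of the result, to
$\Omega\wedge\omega^2$. The proof below dispenses with equation (\ref{eq_ddc})
and with these steps, and it involves only smooth forms.

Several ingredients are borrowed. The deformation argument in
Proposition \ref{prop_linear} is a variant of those in
\cite{Timorin,DinhNguyen2}. The positivity of $\|\cdot\|^2$ is an instance of
Finsler's lemma on quadratic forms and appears in \cite[Prop. 2.8]{DinhNguyen2}.
The vanishing of $\ddc$-exact forms which are primitive at each point is the
basis of \cite[Prop. 3.1]{DinhNguyen2}. A $\dbar$-Laplacian adapted to $Q$ is
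used in \cite[Prop. 3.2]{DinhNguyen2} for the regularity of a solution already
constructed. Our contribution is to start from the harmonic representative and
to compute its norm directly, in Proposition \ref{prop_identity}.

\section{Linear Hodge-Riemann forms} \label{section_linear}

This section recalls the definition of the Hodge-Riemann cone and proves the one
property of it that we need.

Let $V^{r,s}$ be the space of $(r,s)$-forms with constant coefficients on $\C^n$
and put $\omega:=i\sum dz_j\wedge d\overline z_j$. The wedge-product is a perfect
pairing between $V^{r,s}$ and $V^{n-r,n-s}$. The Hodge star operator
$\ast:V^{r,s}\to V^{n-s,n-r}$ is $\C$-linear and satisfies
$\phi\wedge\overline{\ast\psi}=(\phi,\psi)\,\omega^n/n!$, where $(\cdot,\cdot)$
is the Hermitian product induced by $\omega$. We write $|\cdot|$ for the
associated norm.

\begin{definition}[{\cite[Def. 2.1]{DinhNguyen2}}] \label{def_hr}
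The {\it Hodge-Riemann cone for the bidegree $(p,q)$} consists of the forms
$\Omega$ which can be joined to $\omega^k$ by a continuous path
$(\Omega_t)_{0\leq t\leq 1}$ of real forms in $V^{k,k}$, with $\Omega_0=\Omega$
and $\Omega_1=\omega^k$, along which
$$V^{p-r,q-r}\to V^{n-q+r,n-p+r},\quad
\alpha\mapsto\Omega_t\wedge\omega^{2r}\wedge\alpha,
\quad\mbox{is bijective} \leqno(*)$$
for all $0\leq r\leq\min\{p,q\}$.
\end{definition}

In the linear setting, the Hermitian form and the primitive space attached to
$\Omega$ are
$$Q(\alpha,\beta):=\epsilon\ast(\alpha\wedge\overline\beta\wedge\Omega)
\quad\mbox{and}\quad
P:=\big\{\alpha\in V^{p,q}:\ \alpha\wedge\Omega\wedge\omega=0\big\}.$$
When $\Omega=\omega^k$, the form $Q$ is positive-definite on $P$. This is the
classical linear Hodge-Riemann relation, see \cite[Cor. 1.2.36]{Huybrechts}.

\begin{proposition} \label{prop_linear}
If $\Omega$ lies in the Hodge-Riemann cone for the bidegree $(p,q)$, then $Q$ is
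positive-definite on $P$.
\end{proposition}

\begin{proof}
Let $Q_t$ and $P_t$ be attached to $\Omega_t$ and put
$W:=\omega\wedge V^{p-1,q-1}$. Since the wedge pairing is perfect, $P_t$ is the
$Q_t$-orthogonal of $W$. For the same reason, $Q_t$ is non-degenerate on
$V^{p,q}$ by $(*)$ for $r=0$, and on $W$ by $(*)$ for $r=1$ (if $pq=0$, then
$W=0$). So we have a $Q_t$-orthogonal sum $V^{p,q}=W\oplus P_t$.

A continuous family of non-degenerate Hermitian forms on a fixed space has
constant signature. This applies to $V^{p,q}$ and to $W$. By subtraction, the
signature of $Q_t$ on $P_t$ is independent of $t$. As $Q_1$ is positive-definite
on $P_1$, so is $Q_0$ on $P_0$.
\end{proof}

\section{Harmonic forms and Hodge-Riemann theorem} \label{section_global}

We now work on $X$ under the hypothesis of Theorem \ref{th_main}. Let
$\Ec^{r,s}$ be the space of smooth sections of the bundle $\bigwedge^{r,s}$ of
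$(r,s)$-forms, and normalize $\ddc=i\partial\dbar$, which is a real operator.
We use three textbook results, none of which involves $\Omega$.

\begin{itemize}
\item[(A)] {\it Hodge theorem for the Dolbeault complex}
\cite[Chap. IV, Th. 5.2]{Wells}. Give the bundles $\bigwedge^{p,s}$ arbitrary
smooth Hermitian metrics and the spaces $\Ec^{p,s}$ the inner products obtained
by integration. Then each $\dbar$-closed $f\in\Ec^{p,q}$ can be written
$f=h+\dbar a$, with $a\in\Ec^{p,q-1}$ and with $h\in\Ec^{p,q}$ orthogonal to
$\dbar\Ec^{p,q-1}$. This holds for every elliptic complex on a compact manifold;
the metrics need not come from a metric on $X$.

\item[(B)] {\it $\ddc$-lemma} \cite[Cor. 3.2.10]{Huybrechts}. A closed form in
$\Ec^{r,s}$ which is $d$-exact or $\dbar$-exact belongs to $\ddc\Ec^{r-1,s-1}$.

\item[(C)] {\it Duality} \cite[\S 3.2]{Huybrechts}. Integration of the
cup-product is a perfect pairing between $H^{r,s}(X,\C)$ and
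$H^{n-r,n-s}(X,\C)$.
\end{itemize}

For $\alpha,\beta\in\Ec^{p,q}$, $a\in\Ec^{p,q-1}$ and $b\in\Ec^{p-1,q}$, Stokes'
formula gives
\begin{equation} \label{eq_stokes}
Q(\partial b,\beta)=0\ \mbox{ if }\ \dbar\beta=0,
\qquad
Q(\alpha,\dbar a)=0\ \mbox{ if }\ \partial\alpha=0.
\end{equation}
Indeed, as $\Omega$ is closed, the integrands are, up to sign, the differentials
of the $(n-1,n)$-forms $b\wedge\overline\beta\wedge\Omega$ and
$\alpha\wedge\overline a\wedge\Omega$. We also use Stokes' formula in the form
$\int_X\ddc\phi\wedge\psi=\int_X\phi\wedge\ddc\psi$.

Put $\Psi:=\Omega\wedge\omega$. This is a closed real form. Denote by $Q_x$ the
Hermitian form of Section \ref{section_linear} on the fiber of $\bigwedge^{p,q}$
at $x$.

\begin{lemma} \label{lemma_metric}
For every large enough constant $c>0$, the forms
$$Q_x(\alpha,\beta)+c\,(\alpha\wedge\Psi,\beta\wedge\Psi),\qquad x\in X,$$
define a smooth Hermitian metric on $\bigwedge^{p,q}$.
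\end{lemma}

\begin{proof}
In the unit sphere bundle of $\bigwedge^{p,q}$, consider the open set $U_c$ where
$Q_x(\alpha,\alpha)+c|\alpha\wedge\Psi|^2>0$. These sets increase with $c$. A
unit vector $\alpha$ lies in all of them if $\alpha\wedge\Psi=0$, by
Proposition \ref{prop_linear}, and in those with $c$ large otherwise. Since the
sphere bundle is compact, it is equal to $U_c$ for $c$ large.
\end{proof}

Fix such a constant $c$. Integrating this metric against $\omega^n/n!$, we get
the inner product
$$\langle\alpha,\beta\rangle:=Q(\alpha,\beta)
+c\int_X\alpha\wedge\Psi\wedge\overline{\ast(\beta\wedge\Psi)}$$
on $\Ec^{p,q}$. Its norm is the norm $\|\cdot\|$ of the introduction. In the
other bidegrees we keep the metrics induced by $\omega$. Here is the main step.

\begin{proposition} \label{prop_identity}
Let $f\in\Ec^{p,q}$ be a closed form such that $f\wedge\Psi$ is exact. Write
$f=h+\dbar a$ as in {\rm (A)}, for the above inner product. Then
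$Q(f,f)=\|h\|^2$.
\end{proposition}

\begin{proof}
Put $\gamma:=c\ast(h\wedge\Psi)\in\Ec^{p-1,q-1}$, so that
\begin{equation} \label{eq_gamma}
\langle\alpha,h\rangle=Q(\alpha,h)+\int_X\alpha\wedge\Psi\wedge\overline\gamma
\quad\mbox{for}\quad\alpha\in\Ec^{p,q}.
\end{equation}
We apply this formula twice.

First take $\alpha=\ddc u$ with $u\in\Ec^{p-1,q-1}$. This form is $\dbar$-exact,
so $\langle\alpha,h\rangle=0$. It is also $\partial$-exact and $\dbar h=0$, so
$Q(\alpha,h)=0$ by (\ref{eq_stokes}). What remains of (\ref{eq_gamma}) is
$$0=\int_X\ddc u\wedge\Psi\wedge\overline\gamma
=\int_X u\wedge\overline{\ddc\gamma\wedge\Psi}.$$
Since $u$ is arbitrary, $\ddc\gamma\wedge\Psi=0$. The definition of the norm and
(\ref{eq_stokes}) then give
$$\|\ddc\gamma\|^2=Q(\ddc\gamma,\ddc\gamma)=0,$$
that is, $\ddc\gamma=0$.

Next take $\alpha=f$. By (B), we have $f\wedge\Psi=\ddc g$ for a smooth form $g$.
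The integral in (\ref{eq_gamma}) is thus equal to
$\int_X g\wedge\overline{\ddc\gamma}=0$, and we obtain
$$\|h\|^2=\langle f,h\rangle=Q(f,h)=Q(f,f).$$
The first equality holds because $f-h=\dbar a$ is orthogonal to $h$. The last one
follows from (\ref{eq_stokes}), because $\partial f=0$.
\end{proof}

The case $pq=0$ is included: the forms $u$, $\gamma$ and $f\wedge\Psi$ are then
zero for degree reasons.

\begin{proof}[{\bf End of the proof of Theorem \ref{th_main}}]
Represent a primitive class by a closed form $f\in\Ec^{p,q}$.
Proposition \ref{prop_identity} gives $Q(f,f)=\|h\|^2\geq0$. If this number is
zero, then $f=\dbar a$, and $\{f\}=0$ by (B). This is the Hodge-Riemann theorem.

A class $\{\alpha\}\in H^{p,q}(X,\C)$ with $\{\alpha\}\smile\{\Omega\}=0$ is
primitive and $Q$-orthogonal to itself, so it is zero. By (C) and complex
conjugation, $H^{p,q}(X,\C)$ and $H^{n-q,n-p}(X,\C)$ have the same finite
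dimension. The hard Lefschetz theorem follows.

Finally, put $N:=\{\omega\}\smile H^{p-1,q-1}(X,\C)$. By (C), its $Q$-orthogonal
$N^\perp$ is exactly $H^{p,q}(X,\C)_\prim$. A class in $N\cap N^\perp$ is again
primitive and $Q$-orthogonal to itself, hence zero. So $Q$ is non-degenerate on
$N$ and $H^{p,q}(X,\C)=N\oplus N^\perp$. This is the Lefschetz decomposition.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor_mixed}}]
Timorin's theorem \cite{Timorin} says that for $r+s\leq n$, multiplication by a
product of $n-r-s$ constant K{\"a}hler forms is a bijection from $V^{r,s}$ to
$V^{n-s,n-r}$. If $\Omega=\omega_1\wedge\ldots\wedge\omega_k$, the path
$\Omega_t:=\bigwedge_j\big((1-t)\omega_j+t\omega\big)$ therefore satisfies $(*)$
at each point of $X$, and Theorem \ref{th_main} applies.
\end{proof}

\begin{remark}
In this section, the hypothesis of Theorem \ref{th_main} was used only through
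the positivity of $Q_x$ on the primitive space at each point, in the single
bidegree $(p,q)$. This positivity is therefore enough for the three conclusions.
In particular, $(*)$ is needed only for $r=0,1$. The case $r=2$, required in
\cite[Rem. 3.3]{DinhNguyen2} for the Lefschetz decomposition, can be omitted.
\end{remark}

\begin{remark}
The smooth solvability of (\ref{eq_ddc}) can be recovered afterwards.
Proposition \ref{prop_identity} says that $Q(f,f)$ is the minimum of
$\|\cdot\|^2$ on $f+\dbar\Ec^{p,q-1}$, whatever the admissible constant $c$.
Choose $c$ so that $c/2$ is also admissible, and test the minimum for $c/2$ on
the form $h$ associated with $c$. We get
$$Q(f,f)\leq\|h\|^2-\frac c2\|h\wedge\Psi\|_{L^2}^2
=Q(f,f)-\frac c2\|h\wedge\Psi\|_{L^2}^2,$$
so $h\wedge\Psi=0$. Exchanging $\partial$ and $\dbar$ in
Proposition \ref{prop_identity} gives a form $h'=f-\partial b$ with
$\|h'\|^2=Q(f,f)$. By (\ref{eq_stokes}), we also have
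$\langle h',h\rangle=Q(h',h)=Q(f,f)$. Hence $\|h-h'\|=0$ and $h$ is closed. By
(B), $f-h=\ddc v$ for a smooth form $v$, which solves (\ref{eq_ddc}).
\end{remark}

\end{document}
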